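# Generators in Teleparallel Theory of (2+1)-Dimensional Gravity

Claude

*Autonomous unpublished manuscript*

## — Static Space-Times without Circular Symmetry, and a Finite Energy —

**Abstract.** In the teleparallel theory of (2+1)-dimensional gravity, Kawai evaluated the generators of internal Lorentz and affine coordinate transformations for circularly symmetric static solutions, and found a divergent energy for generic couplings. We remove the symmetry assumption and obtain a finite energy. Every isolated static solution either has zero canonical energy or is fixed near infinity by two constants and a convergent multipole series, and all such data occur. We find the behavior of the generators in terms of these data. For symmetric sources with non-negative density and mean pressure, the canonical energy is finite only in Minkowski space-time. The Hamiltonian generator of time translations is nevertheless finite, also for time-dependent fields of the same asymptotic form, and it obeys a first law.

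## §1. Introduction

Kawai$^{1)}$ has proposed a teleparallel theory of (2+1)-dimensional gravity with three parameters $c_1,c_2,c_3$. In Ref. 2) he evaluated its generators for three static circularly symmetric solutions, called Case 1, Case 2A and Case 2B. The "spin", the momentum and the orbital angular momentum vanish for all three, and the energy diverges for the first two. Only Case 1 belongs to generic parameters, which include those selected in Ref. 1) by the Newtonian limit.

Related work has established the following. (1) In three-dimensional Einstein gravity, the Hamiltonian is known for asymptotically conical fields without symmetry.$^{3)}$ Momentum and boosts, over which Ref. 2) disagreed with Deser,$^{4)}$ are among the BMS$_3$ charges.$^{5)}$ (2) Sousa and Maluf$^{6)}$ have given a canonical formulation of Kawai's theory in the time gauge, but it requires $3c_1+4c_2=0$ and so excludes Case 1. (3) Finite generators of the four-dimensional three-parameter theory are known for asymptotically Minkowskian fields.$^{7)}$ None of these results covers the logarithmic fields of Case 1. To our knowledge, neither non-circular isolated solutions nor a finite energy have been given there.

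In this paper we treat all isolated static solutions for generic parameters, with no spatial symmetry and any number of bodies. We then derive a finite generator of time translations for both cases in which Ref. 2) found a divergence.

## §2. Framework and Reduction of the Static Field Equation

We use the conventions of Ref. 2), with unit light velocity. The dreibein is $\mathbf e^k=e^k{}_\mu dx^\mu$, the signature is $(-++)$, and $T^k{}_{\mu\nu}=\partial_\mu e^k{}_\nu-\partial_\nu e^k{}_\mu$. The gravitational Lagrangian density is
$$\mathbf L_G=\sqrt{-g}\,\bigl(c_1t^{klm}t_{klm}+c_2v^kv_k+c_3a^{klm}a_{klm}\bigr),\tag{2·1}$$
where $v_k=T^l{}_{lk}$, $a_{klm}=T_{[klm]}$ and
$$t_{klm}=T_{(kl)m}+\tfrac14(\eta_{mk}v_l+\eta_{ml}v_k)-\tfrac12\eta_{kl}v_m .$$
The field equation says that, for $\delta\mathbf e^k=\epsilon^k{}_l\mathbf e^l$, the sum $\delta\mathbf L_G+\sqrt{-g}\,T_{kl}\epsilon^{kl}$ is a divergence.

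Put $\mathbf F_k{}^{\nu\mu}=\partial\mathbf L_G/\partial e^k{}_{\nu,\mu}$ and let $\alpha=1,2$. As in Ref. 2), the intrinsic "spin" of matter is neglected. The generators of that paper, integrated over the coordinate disc of radius $R$, are
$$\begin{aligned}
S_{kl}&=-2\int\mathbf F_{[k}{}^{\nu0}e_{l]\nu}\,d^2x,\qquad P_\mu=\int\tilde{\mathbf P}_\mu{}^0\,d^2x,\\
L_\mu{}^\nu&=2\int\bigl(\mathbf F_k{}^{\nu0}e^k{}_\mu-x^\nu\tilde{\mathbf P}_\mu{}^0\bigr)\,d^2x .
\end{aligned}\tag{2·2}$$
On solutions, the canonical energy-momentum density is $\tilde{\mathbf P}_\mu{}^0=\partial_\alpha(\mathbf F_k{}^{0\alpha}e^k{}_\mu)$. We write $E(R)=-P_0$.

We call a dreibein *static* if $\mathbf e^0=A\,dx^0$, where $A>0$, $\mathbf e^1$ and $\mathbf e^2$ are time-independent fields on the spatial surface. In a local isothermal coordinate $z$,
$$\vartheta:=\mathbf e^1+i\mathbf e^2=e^\Phi dz,\qquad \Phi=\ln B+i\theta .\tag{2·3}$$
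The angle $\theta$ cannot be transformed away, because the Lorentz invariance is only global. We write $\partial=\partial/\partial z$. Dots, $\operatorname{div}$ and $\Delta$ refer to the flat metric $|dz|^2$.

Define real one-forms by $a=d\ln A$ and $d\vartheta=w\wedge\vartheta$, so that $w_{\bar z}=\bar\partial\Phi$. The torsion then has $a_{klm}=0$, $v=-(a+w)$ and $t^{klm}t_{klm}=\frac34B^{-2}|a-w|^2$. Hence
$$\mathbf L_G=a\cdot f+w\cdot h,\qquad f:=A(pa+qw),\qquad h:=A(pw+qa),\tag{2·4}$$
with $p=c_2+\frac34c_1$ and $q=c_2-\frac34c_1$.

The reflection $x^0\to-x^0$, $\mathbf e^0\to-\mathbf e^0$ preserves the dreibein and $\mathbf L_G$. The mixed time-space field equations therefore only require the mixed components of $T_{kl}$ to vanish. Let $\rho=T_{00}$ be the density and $\varpi=(T_{11}+T_{22})/2$ the mean pressure. Varying $\ln A$ and $\Phi$ gives
$$\mathbf L_G-2\operatorname{div}f=AB^2\rho,\qquad 4\bar\partial h_z=AB^2(\varpi+iT_{[12]}).\tag{2·5}$$

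The remaining variation is $\delta\vartheta=\tau e^\Phi d\bar z$. It gives $\delta w_{\bar z}=-\partial\tau-\tau\,\partial(\Phi-\bar\Phi)$, and it changes the density $X\cdot Y$ of two fixed one-forms by $-4\tau X_zY_z+\mathrm{c.c.}$ Thus
$$\delta\mathbf L_G=4h_z\,\delta w_{\bar z}-4\tau(a_zf_z+w_zh_z)+\mathrm{c.c.}$$
Using $w_z=\partial\bar\Phi$, we obtain in vacuum
$$\partial h_z-h_z\partial\Phi-a_zf_z=0.\tag{2·6}$$

Unless stated otherwise, the parameters are *generic*: $c_1c_2(3c_1+4c_2)\neq0$, with $c_3$ arbitrary. Define
$$\gamma=\frac qp,\quad\lambda=\gamma^2-1=-\frac{3c_1c_2}{p^2},\quad u=\sqrt A,\quad\chi=\frac{h_z}{p\lambda},\quad\Psi=\Phi+\gamma\ln A .$$
Then $f=\gamma h-p\lambda\,dA$ and $A\mathbf L_G=|h|^2/p-p\lambda|dA|^2$, so that Eq. (2·5) yields
$$4p\lambda\,(\Delta u+\lambda|\chi|^2u^{-3})=uB^2(\rho+2\gamma\varpi).\tag{2·7}$$
The complete vacuum system becomes
$$\bar\partial\chi=0,\qquad\Delta u=-\frac{\lambda|\chi|^2}{u^3},\qquad\bar\partial\Psi=\frac{\lambda\bar\chi}{u^2},\qquad\chi\,\partial\Psi=\partial\chi+4(\partial u)^2 .\tag{2·8}$$
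The third equation restates the definition of $h$, and the fourth is Eq. (2·6). Where $\chi\ne0$, the first two equations make the last two integrable. A holomorphic function and one scalar equation thus give the field by quadrature, much as in Weyl's axisymmetric solutions.$^{8)}$

For the generators, the time reflection gives
$$P_\alpha=0,\qquad L_\alpha{}^\nu=0,\qquad S_{12}=0,\qquad L_0{}^0=2x^0E .\tag{2·9}$$
Since $A\mathbf F_{(0)}{}^{0\alpha}=2f_\alpha$, the other components are
$$E=-2\oint f_n\,dl,\qquad L_0{}^\alpha=-4\oint x^\alpha f_n\,dl,\qquad\mathcal S:=S_{01}+iS_{02}=4\int\frac{f_{\bar z}}{A}\,e^\Phi\,d^2x ,\tag{2·10}$$
where $n$ is the outward normal.

## §3. Generators for Isolated Static Solutions

We call a smooth static solution on the plane *isolated* if the following hold:

- **(i)** $T_{kl}$ has compact support.
- **(ii)** The spatial metric is complete and $\inf A>0$.
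- **(iii)** There is a global isothermal coordinate $z$ ranging over $\mathbb C$, and $A=o(|z|)$.

Condition (iii) is required only when $c_1c_2>0$. No asymptotic expansion is assumed.

Near infinity we use the isothermal coordinate $\zeta=\ln z=s+i\phi$. From now on $\partial$, $\Delta$, $\chi$ and $\Psi$ refer to $\zeta$, the bracket $\langle\ \rangle$ is the average over $\phi$, and a prime is $d/ds$. With $d\Sigma$ the proper area element, Eq. (2·5) gives
$$\Pi:=\int A\varpi\,d\Sigma=\oint h_n\,dl .\tag{3·1}$$

**Theorem.** *Every isolated static solution belongs to one of two cases.*

**Case O ($\Pi=0$).** *$A$ tends to a positive constant, while $\chi$, $\partial u$ and $E(R)$ tend to zero.*

**Case I ($\Pi\ne0$).** *Here $p\lambda\Pi>0$. Near infinity there is a unique isothermal coordinate $z=e^\zeta$ in which*
$$A=\frac{\Pi}{4\pi p\lambda}U^2,\qquad\vartheta=\ell\,U^{-2\gamma}e^{\Xi}d\zeta,\tag{3·2}$$
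$$\Delta U=-\lambda U^{-3},\qquad d\Xi=4(\partial U)^2d\zeta+\lambda U^{-2}d\bar\zeta,\tag{3·3}$$
*with a constant $\ell>0$, $U-s\to0$ and $\Xi-\zeta\to0$. The multipole moments*
$$Q_n=\lim_{s\to\infty}2\langle z^nU\rangle\qquad(n\ge1)\tag{3·4}$$
*exist, and $\sum Q_nz^{-n}$ converges for large $|z|$. The data $(\Pi,\ell,Q_n)$ determine the dreibein near infinity.*

*Conversely, all data with $p\lambda\Pi>0$, $\ell>0$ and a convergent series are realized by an isolated static solution with $T_{[kl]}=0$.*

The proof is given in Appendices A–C. Case I is the counterpart of Geroch's multipole conjectures for the four-dimensional Einstein equation, which were settled in Ref. 9).

If all $Q_n$ vanish, then $U^2=s^2-\lambda$. In coordinates $x^1+ix^2=r_*z$, so that $s=\ln(r/r_*)$, the dreibein is diagonal, with
$$A=\frac{\Pi(s^2-\lambda)}{4\pi p\lambda},\qquad rB=\ell\,(s^2-\lambda)^{-\gamma}\exp\Bigl(s-\int_s^\infty\frac{2\lambda\,dt}{t^2-\lambda}\Bigr).\tag{3·5}$$
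This is Case 1 of Ref. 2), where $\Pi=-\frac34\pi c_1K_1K_2$.

We now evaluate the generators for every solution of Case I. Outside a compact set we take $x^1+ix^2=z-z_0$, with an arbitrary center $z_0$. Equations (3·2) and (3·3) give
$$h=\frac{\Pi}{2\pi}ds,\qquad f=\frac{\Pi}{4\pi}\,d(2\gamma s-U^2).\tag{3·6}$$
Appendix B supplies the expansion
$$\begin{gathered}
U=\langle U\rangle+\operatorname{Re}\frac{Q(s)}{z}+O(e^{-2s}),\qquad\langle U\rangle=s+O(s^{-1}),\qquad\langle U\rangle'=1+O(s^{-2}),\\
Q=Q_1\{1+O(s^{-3})\}+O(e^{-s}),\qquad Q'=Q_1\,O(s^{-4})+O(e^{-s}),
\end{gathered}\tag{3·7}$$
in which the first remainder may be differentiated once.

**(a) Energy.** For $z_0=0$ we have $E=\Pi(\langle U^2\rangle'-2\gamma)$. Since $\Xi$ increases by $2\pi i$ around a circle, Eq. (3·3) implies
$$\langle U_s^2-U_\phi^2-\lambda U^{-2}\rangle=1 .$$
It follows that
$$\langle U^2\rangle''=2\langle U_s^2+U_\phi^2-\lambda U^{-2}\rangle=2+4\langle U_\phi^2\rangle .$$
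Also $\langle U^2\rangle'-2s\to0$ by Eq. (3·7). For large $R$ we thus have the exact formula
$$E(R)=2\Pi\Bigl[\ln R-\gamma-2\int_{\ln R}^\infty\langle U_\phi^2\rangle\,ds\Bigr].\tag{3·8}$$
In particular $E/2\Pi\le\ln R-\gamma$, with equality only for the exterior (3·5). A change of center alters $E$ by $O(1/R)$, because the energy density in the coordinates $x^\alpha$ is $O(r^{-2})$.

**(b) Extended orbital angular momentum.** Put $Z=z-z_0$, so that $s=\ln|Z|+\operatorname{Re}(z_0/Z)+O(|Z|^{-2})$. On $|Z|=R$, the dipole part of $U^2-2\gamma s$ is $\operatorname{Re}(D/Z)$ up to $O(R^{-2}\ln R)$. Here
$$D=2\langle U\rangle\bigl(Q+z_0\langle U\rangle'\bigr)-2\gamma z_0$$
is evaluated at $\ln R$. Equations (2·10) and (3·6) give $L_0{}^1+iL_0{}^2=\Pi(D'-D)+o(1)$, that is,
$$L_0{}^1+iL_0{}^2=2\Pi\bigl[\gamma z_0-(Q_1+z_0)(\ln R-1)\bigr]+o(1).\tag{3·9}$$
There is exactly one center, $z_0=-Q_1$, for which these components converge. Their limit there is $-2\gamma\Pi Q_1$.

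**(c) "Spin".** The integrand of $\mathcal S$ with respect to $ds\,d\phi$ is $4p\lambda\ell\,Je^\Xi$, where
$$J=(\gamma-2U\bar\partial U)\,U^{-2-2\gamma}.$$
Integrating $\Xi_\phi=i\{4(\partial U)^2-\lambda U^{-2}\}$ with Eq. (3·7), we find
$$\Xi=\zeta+\xi_0(s)+\frac{\xi_1(s)}{z}+\frac{\tilde\xi_1(s)}{\bar z}+O(e^{-2s}),\qquad\xi_1=\langle U\rangle'(2Q-Q')-\frac{\lambda Q}{\langle U\rangle^{3}},$$
with $\xi_0=O(1/s)$ and $\tilde\xi_1$ bounded.

Up to $O(e^{-s/2})$, only the coefficient of $1/z$ in $Je^{\Xi-\zeta}$ survives the angular integration. The mean of $J$ is $-s^{-1-2\gamma}\{1+O(1/s)\}$. Its $1/z$ coefficient is $O(s^{-2-2\gamma}|Q|+s^{-1-2\gamma}|Q'|)$. For $z_0=0$, therefore,
$$\frac{d\mathcal S}{d\ln R}=-\frac{16\pi p\lambda\ell\,Q_1}{(\ln R)^{1+2\gamma}}\Bigl\{1+O\Bigl(\frac1{\ln R}\Bigr)\Bigr\}+O(R^{-1/2}).\tag{3·10}$$
Moving the center changes $\mathcal S$ by $O(|z_0|(\ln R)^{-1-2\gamma})$. Hence, about the center $z_0=-Q_1$, the "spin" converges if and only if $\gamma>0$ or $Q_1=0$.

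**(d) Finiteness of the canonical energy.** Suppose that an isolated static solution has $T_{[kl]}=0$, $\rho\ge0$, $\varpi\ge0$ and bounded $E(R)$. By Eq. (3·8) it belongs to Case O, so Eq. (3·1) forces $\varpi=0$. By Eq. (2·5), $h_z$ is then an entire function of the global coordinate. It vanishes at infinity, so $h=0$.

The flux of $du$ at infinity is zero, and integrating Eq. (2·7) gives $\rho=0$. Thus $u$ is bounded and harmonic, hence constant, and $a=w=0$. The solution is Minkowski space-time with a constant dreibein.

## §4. Comment on the Divergence of the Energy

By (d), no choice of smooth static sources of that kind avoids the divergence found in Ref. 2). We now show that the Hamiltonian generator of time translations differs from $-P_0$ and is finite.

We use the criterion of Regge and Teitelboim in its covariant form.$^{10)}$ With $\pi_k{}^\nu=\mathbf F_k{}^{\nu0}$, the canonical energy is the integral of $\pi\dot e-\mathbf L_G$ plus the matter terms. Its variation among solutions satisfies
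$$\int\bigl(\dot e^k{}_\nu\,\delta\pi_k{}^\nu-\dot\pi_k{}^\nu\,\delta e^k{}_\nu+\text{matter terms}\bigr)d^2x=\delta E(R)+\oint\mathbf F_k{}^{\nu\alpha}\delta e^k{}_\nu\,n_\alpha\,dl .\tag{4·1}$$
A function $\mathcal H$ generates time translations when $\delta\mathcal H$ equals the limit of the right-hand side as $R\to\infty$. For the present fields the last term does not tend to zero.

Let $\mathring e$ be the dreibein (3·5), with constants $\Pi,\ell,r_*$. Consider any family of solutions such that, for some $\varepsilon>0$,
$$e^k{}_\mu-\mathring e^k{}_\mu=O(r^{-\varepsilon}),\qquad\partial_\nu(e^k{}_\mu-\mathring e^k{}_\mu)=O(r^{-1-\varepsilon}),\tag{4·2}$$
with the same bounds for the variations of these differences. All nine components may be present and may depend on time. By Appendix B, every solution of Case I has this fall-off for each $\varepsilon<1$.

The quantity $\mathbf F$ is linear in $\partial e$, with coefficients polynomial in $e$ and its inverse. Both $\mathring e$ and its inverse are bounded by powers of $\ln r$, and so is $r\,\partial\mathring e$. Since $E(R)$ is a surface integral, replacing $e$ by $\mathring e$ changes the right-hand side of Eq. (4·1) only by $R^{-\varepsilon}$ times a power of $\ln R$.

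For $\mathring e$, the last term of Eq. (4·1) is
$$2\oint(f_n\,\delta\ln A+h_n\,\delta\ln B)\,dl=-E\,\delta\ln A+2\Pi\,\delta\ln B .$$
At fixed $R$ we have $E=2\Pi(s-\gamma)$ and $\delta s=-\delta\ln r_*$. Equation (3·5) gives
$$\delta E-E\,\delta\ln A=-2\Pi\,\frac{s^2-2\gamma s+\lambda}{s^2-\lambda}\,\delta s,\qquad\delta\ln B=\delta\ln\ell+\frac{s^2-2\gamma s+\lambda}{s^2-\lambda}\,\delta s .$$
All dependence on $R$ cancels, and the limit is
$$\delta\mathcal H=2\Pi\,\delta\ln\ell .\tag{4·3}$$

A rescaling of $x^0$ rescales $\Pi$ and leaves $\ell$ unchanged. Fixing $\Pi$ is therefore a choice of the unit of time, which replaces the usual condition $A\to1$. With this choice,
$$\boxed{\ \mathcal H=2\Pi\ln(\ell/\ell_0)\ }\tag{4·4}$$
where $\ell_0$ sets the zero of energy. This generator is finite and independent of time.

The length $\ell$ can be read off from quantities on a large circle. Its circumference is $C=2\pi\ell\,e^ss^{-2\gamma}\{1+o(1)\}$, whence
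$$\ln\ell=\lim_{R\to\infty}\Bigl[\ln\frac{C}{2\pi}-\frac{E}{2\Pi}+2\gamma\ln\frac{E}{2\Pi}-\gamma\Bigr].\tag{4·5}$$

For static solutions, $E=\int A\rho\,d\Sigma-\int\mathbf L_G\,d^2x$. Write $\delta\mathbf e^m=\epsilon^{mn}\mathbf e^n$ with $m,n=1,2$. By the field equation, $\delta\int\mathbf L_G\,d^2x$ is the surface term of Eq. (4·1) plus $\int(\rho\,\delta A-AT_{mn}\epsilon^{mn})\,d\Sigma$. Equation (4·3) then gives the first law
$$2\Pi\,\delta\ln\ell=\int A\,\bigl\{\delta(\rho\,d\Sigma)+T_{mn}\epsilon^{mn}d\Sigma\bigr\}.\tag{4·6}$$
For a fluid with number density $N$, energy density $\rho(N)$ and pressure $N\,d\rho/dN-\rho$, the right-hand side is $\int A\,(d\rho/dN)\,\delta(N\,d\Sigma)$. Adding a particle raises $\mathcal H$ by its red-shifted chemical potential, as an energy should behave.

The argument also covers Case 2A of Ref. 2). There $p=0$, $A=A_0+A_1\ln r$ and $B=\ell/r$, so that $E=4\pi qA$ and $\Pi=2\pi qA_1$. Thus $\delta E-E\,\delta\ln A=0$, and Eqs. (4·3) and (4·4) hold on this family too. For Einstein couplings, this special case is the known first law of a Killing horizon.$^{10)}$

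## §5. Summary and Remarks

For $c_1c_2(3c_1+4c_2)\ne0$ we have shown the following.

**(1)** The static vacuum equation reduces to Eq. (2·8). The isolated exteriors with $\Pi\neq0$ correspond one-to-one to the data $(\Pi,\ell,Q_n)$. The generic solution of Ref. 2) is the member with all $Q_n=0$.

**(2)** The generators of isolated static solutions obey Eq. (2·9) and have these properties:

- **(A)** The canonical energy either vanishes or diverges according to Eq. (3·8). For symmetric sources with $\rho,\varpi\ge0$, it diverges except in Minkowski space-time.
- **(B)** In Case I, $L_0{}^1+iL_0{}^2$ converges about exactly one center, to $-2\gamma\Pi Q_1$.
- **(C)** About that center, the "spin" converges precisely when $\gamma>0$ or $Q_1=0$.

The vanishing of the angular momenta in Ref. 2) thus does not extend to general static fields.

**(3)** Time translations have the finite generator (4·4), which obeys the first law (4·6).

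The excluded parameters are simpler. If $p=0$ and $q\neq0$, the static equations are Einstein's. If $p\ne0$ and $c_1c_2=0$, then $f=\gamma h$, and Eq. (2·5) gives $h=0$ in vacuum, so that $P_\mu=L_\mu{}^\nu=0$.

The growth bound in (iii) is sharp. For $\lambda<0$,
$$A=2\sqrt{-\lambda}\,|z|,\qquad\chi=z,\qquad\Psi=\zeta-\sqrt{-\lambda}\,e^{-i\phi}$$
solves Eq. (2·8) and is complete at infinity, but belongs to neither case.

We have not shown that the Cauchy problem preserves Eq. (4·2). The quantities $L_0{}^\alpha$ and $S_{kl}$ are the Noether charges of Ref. 2), and the criterion of §4 has been applied to time translations only. No energy condition is claimed for the sources built in Appendix C.

## Appendix A
*— Behavior at Spatial Infinity —*

**Step 1. Conformal type and growth.** Let $\lambda>0$, so that (iii) is not assumed. In any local coordinate, Eq. (2·8) gives
$$\Delta\operatorname{Re}\Psi=-8\lambda u^{-3}\operatorname{Re}(\bar\chi\,\partial u),\qquad-\Delta\ln u=\lambda|\chi|^2u^{-4}+4|\partial u|^2u^{-2}.$$
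Hence $|\Delta\operatorname{Re}\Psi|\le-2\sqrt\lambda\,\Delta\ln u$. For $j=2|\gamma|+2\sqrt\lambda$, the function $\ln(Bu^j)$ is therefore superharmonic in vacuum. The metric $u^{2j}B^2|dz|^2$ is complete by (ii), and its curvature is non-negative outside a compact set.

Huber's theorem$^{11)}$ states that a complete open surface is parabolic if the negative part of its curvature is integrable. Our plane is thus conformal to $\mathbb C$. Moreover $\langle u\rangle$ is concave for large $s$, so it is $O(s)$.

For either sign of $\lambda$ we now have a global coordinate $z$, with $\langle u\rangle=o(e^{s/2})$. Because $\vartheta/dz$ has no zeros on $\mathbb C$, the function $\Psi$ referred to $\zeta$ increases by $2\pi i$ around a circle.

**Step 2. $\chi$ is bounded.** Let $\Omega$ be the band of half-width one about the circle at $s$. Multiply the equation for $u$ by a translate of a fixed non-negative cut-off in $s$, equal to one on $\Omega$. Integrating by parts twice gives $\int_\Omega|\chi|^2u^{-3}=o(e^{s/2})$. By Hölder's inequality,
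$$\int_\Omega|\chi|^{1/2}\le\Bigl(\int_\Omega|\chi|^2u^{-3}\Bigr)^{1/4}\Bigl(\int_\Omega u\Bigr)^{3/4}=o(e^{s/2}).$$
Since $|\chi|^{1/2}$ is subharmonic, $\chi=o(|z|)$. Its Laurent series is therefore $\chi=\chi_0+\chi_1/z+\cdots$, and $\Pi=4\pi p\lambda\operatorname{Re}\chi_0$. By (ii), $\Delta u$ is bounded.

**Step 3. The angular part of $u$.** The kernel
$$G=-\frac1{2\pi}\sum_{n\ge1}\frac{e^{-n|s|}\cos n\phi}{n}$$
and its gradient are integrable on the cylinder. Extend $\Delta u$ by zero from a vacuum half-cylinder. On that half-cylinder, $u-\langle u\rangle-G*\Delta u$ is harmonic, has zero mean, and has Fourier coefficients $o(e^s)$. It contains only decaying modes. Thus $u-\langle u\rangle$ and its gradient are bounded, and both tend to zero if $\Delta u\to0$.

**Step 4. The case $\chi_0\ne0$.** By Step 3 and (ii), $u$ is comparable to $\langle u\rangle$. For large $s$, then, $\langle u\rangle''$ has a fixed sign and its modulus is comparable to $\langle u\rangle^{-3}$. So $\langle u\rangle$ is eventually monotone and cannot be bounded. It increases to infinity.

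It follows that $\langle u\rangle'\langle u\rangle''$ is integrable, and $\langle u\rangle'$ has a finite limit $\sigma\ge0$. Step 3 gives $\partial u\to\sigma/2$. By Eq. (2·8),
$$\Psi_\phi=i(\partial-\bar\partial)\Psi\to i\sigma^2/\chi_0 .$$
The period $2\pi i$ forces $\chi_0=\sigma^2$. Hence $\sigma>0$ and $\Pi=4\pi p\lambda\sigma^2$.

Now $\langle u\rangle''=O(s^{-3})$, so $u=\sigma(s+s_1)+o(1)$ for a constant $s_1$. Take as the new $\zeta$ the primitive $\zeta+s_1+O(e^{-s})$ of $\chi\,d\zeta/\chi_0$. In this coordinate $\chi=\sigma^2$, and $U=u/\sigma$ satisfies the first of Eqs. (3·3). Both $U-s$ and its gradient tend to zero. Appendix B completes this case.

**Step 5. The case $\chi_0=0$.** Here $\Pi=0$ and $\Delta u=O(e^{-2s})$. Thus $u=\sigma s+\mathrm{const}+o(1)$ and $\partial u\to\sigma/2$, for some $\sigma\geq0$.

Suppose $\sigma>0$. The last of Eqs. (2·8) excludes $\chi\equiv0$, so $\chi\sim\chi_mz^{-m}$ with $m\ge1$. Then
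$$\Psi_s=(\sigma^2z^m/\chi_m)\{1+o(1)\}.$$
A ray on which $z^m/\chi_m$ is negative has finite length $\int u^{-2\gamma}|e^\Psi|\,ds$, contrary to (ii). Hence $\sigma=0$. Then $f_s\to0$ and $E(R)\to0$, which is Case O.

## Appendix B
*— Multipole Expansion —*

For real functions $y=\sum_n y_n(s)e^{in\phi}$ on $s\ge s_0$, with continuous coefficients, put
$$\|y\|=\sum_{n\in\mathbb Z}\ \sup_{s\ge s_0}e^{|n|(s-s_0)}|y_n(s)| .$$
This Wiener-type norm defines a Banach algebra, since $|m+n|\le|m|+|n|$. It does not increase with $s_0$. Define
$$(\mathcal Ky)_n(s)=\int_s^\infty\frac{\sinh n(t-s)}{n}\,\frac{y_n(t)}{t^3}\,dt,$$
where the first factor is $t-s$ for $n=0$. Then $\Delta\mathcal Ky=s^{-3}y$. For $x\ge0$ we have $(\sinh nx)/n\le xe^{|n|x}$ and $\cosh nx\le e^{|n|x}$, so
$$\|s\,\mathcal Ky\|,\quad\|s^2\partial_s\mathcal Ky\|,\quad\|s^2\partial_\phi\mathcal Ky\|\ \le\ \tfrac12\|y\| .\tag{B·1}$$
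On the ball $\|y\|\le2$, the map $\mathcal N(y)=-\lambda\mathcal K[(1+y/s)^{-3}]$ thus has size $O(s_0^{-1})$ and Lipschitz constant $O(s_0^{-2})$.

**Existence.** Let $V=\operatorname{Re}\sum Q_nz^{-n}$ converge near infinity. For large $s_0$ we have $\|V\|\le1$, and
$$y=V+\mathcal N(y)\tag{B·2}$$
has a unique solution in the ball. The function $U=s+y$ solves $\Delta U=-\lambda U^{-3}$ and is smooth by elliptic regularity. By Eq. (B·1), its moments are the given $Q_n$.

The one-form in Eq. (3·3) is closed and equals $d\zeta+O(s^{-2})$. Its period is independent of $s$, and hence equals $2\pi i$. It has a unique primitive with $\Xi-\zeta\to0$. Equation (3·2) therefore defines a single-valued solution of Eq. (2·8), complete at infinity.

**Every solution is of this form.** Let $y=U-s$ come from Step 4, and let $\mathcal P$ denote bounded harmonic extension from the circle $s=s_0$. Since $y\to0$ in $C^1$, the Cauchy–Schwarz inequality gives $\|\mathcal Py\|\le1$ for large $s_0$. By contraction, the equation
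$$\tilde y=\mathcal Py+(1-\mathcal P)\mathcal N(\tilde y)$$
has a solution in the ball.

The difference $y-\tilde y$ vanishes at $s_0$, and its modulus has a finite supremum $M$. It satisfies $|\Delta(y-\tilde y)|\le kMs^{-4}$, with $k$ independent of $s_0$. Compare it with $\pm kM(s_0^{-2}-s^{-2})/6$, using the maximum principle for bounded functions on a half-cylinder. This gives $M\le kM/(6s_0^2)$, so $M=0$ for large $s_0$.

Thus $y$ lies in the ball. The function $V=y-\mathcal N(y)$ is harmonic and tends to zero, so Eq. (B·2) holds with a convergent series. Equal moments give equal solutions by uniqueness in the ball. Finally, $\Psi-\Xi$ is constant, and a shift of $\phi$ makes $\ell$ positive. The coordinate is unique: $h$ fixes $d\zeta$, the condition $U-s\to0$ fixes $s$, and $\ell>0$ fixes $\phi$ modulo $2\pi$.

**Estimates.** Equations (B·1) and (B·2) give the first line of Eq. (3·7). Insert
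$$U^{-3}=\langle U\rangle^{-3}-3\langle U\rangle^{-4}(U-\langle U\rangle)+O(e^{-2s})$$
into the mode $n=-1$ of Eq. (B·2). The result is
$$Q(s)=Q_1+\int_s^\infty\frac{1-e^{-2(t-s)}}2\Bigl\{\frac{3\lambda Q(t)}{\langle U\rangle^4}+O(e^{-t})\Bigr\}dt .$$
For large $s$ this implies $\sup_{t\ge s}|Q|\le2|Q_1|+O(e^{-s})$. Substituting back, and differentiating, gives the second line of Eq. (3·7).

The same argument in the mode $n=0$ gives $\langle U\rangle-\sqrt{s^2-\lambda}=O(e^{-2s})$. Hence $U$, $\Xi$ and their gradients differ from their circular values by $O(e^{-s})$, which proves Eq. (4·2).

If $V$ varies differentiably in the norm, so does $y$. The non-zero modes of $\delta y$ then sum to $O(e^{-s})$, and the linearized equation for $n=0$ gives $\delta y_0=O(e^{-2s})$. By Eqs. (B·1) and (3·3), the variations satisfy Eq. (4·2) as well.

## Appendix C
*— Sources with Symmetric Energy-Momentum Tensor —*

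By Eq. (2·5), $T_{[kl]}=0$ is equivalent to $dh=0$. Consider dreibeins
$$A=\frac{\Pi}{4\pi p\lambda W},\qquad\vartheta=\ell\,W^\gamma(X\,ds+Y\,d\phi),$$
with $W>0$ and complex $X,Y$. They have $h=(\Pi/2\pi)\,ds$ exactly when
$$Y_s-X_\phi=2\lambda WY .\tag{C·1}$$
The exteriors (3·2) satisfy this, with $W=U^{-2}$ and $Y=iX=ie^\Xi$.

On a distant band $s_0<s<s_0+1$, use a cut-off to interpolate $(W,X,Y)$ between the circular solution inside and the given solution outside. The error in Eq. (C·1) is $O(1)$ and is supported in the band.

Since $Y=ie^\zeta\{1+o(1)\}$, the angular mean of the error is removed by adding $\operatorname{Re}\{\beta(s)e^{-i\phi}\}$ to $W$. Here $\beta=O(e^{-s_0})$ solves an invertible real-linear equation. The remaining error has zero mean, and it is removed by adding its zero-mean $\phi$-primitive, which is $O(1)$, to $X$.

Both corrections are supported in the band. They are small compared with $W\sim s_0^{-2}$ and $|X|\sim e^{s_0}$, so the dreibein stays non-degenerate. Further inside, continue the circular solution to the origin with any smooth positive radial $A$ and $B$, for which $dh=0$ holds identically. Defining $T_{kl}$ by the field equation, we obtain the isolated solution asserted in the Theorem.

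## References

1) T. Kawai, Phys. Rev. **D48** (1993), 5668.
2) T. Kawai, arXiv:gr-qc/9507017.
3) A. Ashtekar and M. Varadarajan, Phys. Rev. **D50** (1994), 4944.
4) S. Deser, Class. Quantum Grav. **2** (1985), 489.
5) G. Barnich and G. Compère, Class. Quantum Grav. **24** (2007), F15. G. Compère and A. Fiorucci, arXiv:1705.06217.
6) A. A. Sousa and J. W. Maluf, Prog. Theor. Phys. **104** (2000), 531; arXiv:gr-qc/0301079.
7) M. Blagojević and M. Vasilić, arXiv:hep-th/0008159.
8) H. Weyl, Ann. der Phys. **54** (1917), 117.
9) R. Beig and W. Simon, Commun. Math. Phys. **78** (1980), 75. H. Friedrich, arXiv:gr-qc/0606133. M. Herberthson, arXiv:0906.4247.
10) T. Regge and C. Teitelboim, Ann. of Phys. **88** (1974), 286. V. Iyer and R. M. Wald, Phys. Rev. **D50** (1994), 846.
11) A. Huber, Comment. Math. Helv. **32** (1957), 13.
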